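\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textit{\roman*.)},itemsep=0.1em}
\setlist[enumerate,2]{label=\textit{\alph*.)},itemsep=0.1em}

\newcommand{\Cinf}{\mathscr{C}^\infty}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Sy}{\mathscr{S}}
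\newcommand{\V}{\mathscr{V}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\res}{\boldsymbol{\iota^*}}
\newcommand{\HB}{\boldsymbol{\mathrm{H}}_{\mathrm{BRST}}}
\newcommand{\HT}{\widetilde{\boldsymbol{\mathrm{H}}}_{\mathrm{BRST}}}
\newcommand{\HdR}{\mathrm{H}_{\mathrm{dR}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\cc}[1]{\overline{#1}}
\DeclareMathOperator{\prol}{prol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{DiffOp}
\DeclareMathOperator{\Av}{Av}

\title{BRST Reduction with $^*$-Involutions\\
for Non-Compact Groups and in All Ghost Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

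\begin{abstract}
  We compare the quantum BRST cohomology of a Hermitian star product with
  the BRST quotient, a variant which carries a $^*$-involution. Esposito,
  Kraft and Waldmann proved that the two agree in ghost number zero for
  compact groups. We extend this to proper actions of large classes of
  non-compact groups. They include all reductive, nilpotent and unimodular
  solvable groups, with any inner product on the Lie algebra, and all
  complex Lie groups, with any Hermitian one. For reductive groups, and in
  particular for compact ones, we determine the whole quotient: it vanishes
  in every non-zero ghost number. The proofs reduce the comparison to a
  question on differential operators on the group which commute with the de
  Rham differential and its adjoint.
\end{abstract}

\tableofcontents

\section{Introduction}

This work is about the range of validity of BRST reduction for star products
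with a $^*$-involution. In deformation quantization \cite{BFFLS} the
observables on a Poisson manifold $M$ are the formal series
$\Cinf(M)[[\lambda]]$ with a star product $\star$. If $\star$ is Hermitian,
complex conjugation turns them into a $^*$-algebra. Suppose that a connected
Lie group $G$ acts properly on $M$, with a quantum momentum map and a regular
constraint surface $C$. Building on the classical theory \cite{KS},
Bordemann, Herbig and Waldmann \cite{BHW} constructed a quantum BRST algebra
$\A[[\lambda]]$ with a differential $\bD$. Its cohomology $\HB^{(\bullet)}$
in ghost number zero is the reduced algebra
$\A_\red\cong\Cinf(C)^G[[\lambda]]$.

Esposito, Kraft and Waldmann \cite{EKW} observed that every inner product $g$
on the Lie algebra $\g$ gives an involution on $\A[[\lambda]]$, and hence an
adjoint differential $\bD^*$. The involution does not preserve $\ker\bD$, but
it descends to their \emph{BRST quotient}, which maps canonically to the
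cohomology:
\begin{equation}
  \label{eq:I}
  I\colon\quad
  \HT^{(\bullet)}=\frac{\ker\bD\cap\ker\bD^*}{\im\bD\cap\im\bD^*}
  \longrightarrow
  \frac{\ker\bD}{\im\bD}=\HB^{(\bullet)}.
\end{equation}
They ask whether $I$ is an isomorphism. Their main theorem
\cite[Sect.~4.2]{EKW} says that it is one in ghost number zero if $G$ is
compact. The proof integrates the constant function over $G$, using an inner
product of Gutt and Waldmann \cite{GW}. It gives no information on
non-compact groups or on the other ghost numbers. Later work on BRST
reduction of star products, such as \cite{PRS,EKS}, pursues other questions,
and we know of no extension of the theorem.

We extend it in both directions, see Theorem~\ref{thm:main}. First, we prove
\begin{equation}
  \label{eq:introzero}
  \HT^{(0)}\cong\Cinf(C)^G[[\lambda]]\cong\A_\red
\end{equation}
for every inner product whenever $\g$ is the direct sum of a semisimple and
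an amenable unimodular Lie algebra. This covers all reductive, nilpotent and
unimodular solvable groups, as well as the Euclidean and Galilei groups. If
only some other real form of $\g_\CC$ is of this type, as for the Poincar\'e
group, then \eqref{eq:introzero} holds for almost every inner product. It
also holds for all Hermitian inner products on groups with a left-invariant
complex structure, and for Iwasawa groups with their symmetric metrics. Thus
unimodularity is not necessary.

Second, we show that
\begin{equation}
  \label{eq:intronull}
  \HT^{(k)}=0\qquad\text{for all }k\neq0
\end{equation}
for reductive groups with any inner product, and for a class of semidirect
products with adapted inner products. For compact groups this settles the
question of \cite{EKW} completely. The map $I$ is injective and its image is
$\A_\red$. It is never surjective if $\dim G>0$, because the quotient
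discards exactly the classes coming from the topology of $G$.

The main tool is a Taylor expansion along $C$ which sends elements of the
BRST algebra to differential operators on the forms on $G$. It sends the BRST
charge and its adjoint to the de Rham differential $\dd$ and the
codifferential $\dd^*$ of the left-invariant metric. The analogy between
these pairs of operators is familiar from physics \cite{FK,vH}. Everything
then depends on how an operator commuting with $\dd$ and $\dd^*$ acts on the
constant function. To find out, we replace the Haar integral of \cite{EKW} by
averaging over semisimple groups, by large-time limits of heat kernels in the
spirit of Avez \cite{Avez} and Davies \cite{Davies}, and by periods over
complex tori.

The reduction to differential operators is valid for every Lie group. We have
not been able to decide the resulting question for every Lie group, see
Remark~\ref{rem:open}. Note also that complex conjugation was already known
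to be an involution of the reduced star product \cite[Prop.~4.7]{GW}. What is
at issue here is the BRST quotient.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:transfer} we
pass from the BRST algebra to differential operators on $G$, and in
Section~\ref{sec:symm} we study these operators. The main theorem and its
consequences are collected in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Quantum BRST Algebra and its Cohomology}

We use the conventions of \cite{BHW,EKW}. Throughout, a connected Lie group
$G$ acts properly on a Poisson manifold $M$ with equivariant momentum map
$J$. Zero is a regular value of $J$, and $\iota\colon C=J^{-1}(0)\to M$ is
non-empty. We write $\rho(\xi)=\{J(\xi),\,\cdot\,\}=-\mathscr{L}_{\xi_M}$ for
the action of $\xi\in\g$ on functions, on $M$ as well as on $C$. On
$\F=\Cinf(M)[[\lambda]]$ we fix a bidifferential Hermitian star product
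$\star$ and a \emph{real} quantum momentum map
$\bJ=\cc{\bJ}=J+O(\lambda)$, so that
\begin{equation}
  \label{eq:qmm}
  [\bJ(\xi),f]_\star=\I\lambda\rho(\xi)f,
  \qquad
  [\bJ(\xi),\bJ(\eta)]_\star=\I\lambda\bJ([\xi,\eta]).
\end{equation}
We refer to these data as a \emph{proper Hermitian quantum $G$-space}. The
role of reality is explained in Remark~\ref{rem:real}.

Put $\chi(\xi)=\frac12\tr\ad(\xi)$ and $\bK=\bJ+\I\lambda\chi$. Since $\chi$
vanishes on commutators, $\bK$ satisfies \eqref{eq:qmm} as well, and
\begin{equation}
  \label{eq:Kbar}
  \cc{\bK(\xi)}=\bK(\xi)-2\I\lambda\chi(\xi).
\end{equation}
Fix an inner product $g$ on $\g$ and an orthonormal basis $e_1,\dots,e_n$,
with dual basis $e^a$ and structure constants $f^c_{ab}$. Write
$\bK_a=\bK(e_a)$, and similarly $J_a$ and $\chi_a$. Repeated indices are
summed.

The quantum BRST algebra is
$\A[[\lambda]]=\Lambda^\bullet\g^*\otimes\Lambda^\bullet\g\otimes\F$, where
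$\Lambda^k\g^*\otimes\Lambda^\ell\g$ has antighost degree $\ell$ and ghost
number $k-\ell$. Its product $\star_\std$ is the tensor product of $\star$
with the standard ordered product $\circ$ of the Grassmann part. We need two
facts on $\circ$, see \cite[Sect.~2.2 and~4.1]{EKW}. A monomial
$e^{a_1}\wedge\dots\wedge e^{a_k}\wedge e_{b_1}\wedge\dots\wedge e_{b_\ell}$
is the $\circ$-product of its factors in this order. Moreover, there is a
representation $\rho_\std$ on $\Lambda^\bullet\g^*_\CC[[\lambda]]$ with
\begin{equation}
  \rho_\std(e^a)=\varepsilon^a,\qquad\rho_\std(e_a)=2\I\lambda\,i_a,
\end{equation}
where $\varepsilon^a=e^a\wedge\,\cdot\,$ and $i_a$ is the insertion of $e_a$.
The BRST charge and the BRST operator are
\begin{equation}
  \label{eq:Theta}
  \Theta=e^a\otimes\bK_a-\tfrac14f^c_{ab}\,e^a\wedge e^b\wedge e_c,
  \qquad
  \bD=\tfrac1{\I\lambda}\ad_\std(\Theta),
\end{equation}
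where $\ad_\std$ is the super commutator.

By properness there is an equivariant map
$\prol\colon\Cinf(C)\to\Cinf(M)$ which commutes with complex conjugation and
satisfies $\iota^*\prol=\mathrm{id}$, see \cite[Sect.~3]{BHW}. The deformed
restriction $\res\colon\F\to\Cinf(C)[[\lambda]]$ is $\CC[[\lambda]]$-linear,
and
\begin{equation}
  \label{eq:res}
  \res\prol=\mathrm{id},\qquad\res(f\star\bK(\xi))=0,\qquad\res1=1.
\end{equation}
It is extended coefficientwise to antighost degree zero, and by zero to
positive antighost degree. We use the following result of \cite{BHW}, in the
form recalled in \cite[Sect.~2.2]{EKW}.

\begin{proposition}
  \label{prop:BHW}
  The map $[a]\mapsto[\res a]$ is an isomorphism from $\HB^{(k)}$ onto
  $\mathrm{H}^k(\g,\Cinf(C))[[\lambda]]$. In particular, $\HB^{(k)}=0$ for
  $k<0$, and $\A_\red=\HB^{(0)}\cong\Cinf(C)^G[[\lambda]]$.
\end{proposition}

\subsection{The Involution and the BRST Quotient}

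The inner product $g$ determines an antilinear involutive anti-automorphism
of $\A[[\lambda]]$ by
\begin{equation}
  \label{eq:inv}
  (e_a)^*=-\I e^a,\qquad(e^a)^*=-\I e_a,\qquad f^*=\cc{f},
\end{equation}
see \cite[Sect.~4]{EKW}. It exchanges ghost and antighost degree. With
$\bD^*=\frac1{\I\lambda}\ad_\std(\Theta^*)$, it therefore changes the sign of
the ghost number, and it exchanges $\ker\bD$ with $\ker\bD^*$ and $\im\bD$
with $\im\bD^*$. So the quotient $\HT^{(\bullet)}$ in \eqref{eq:I} is a
graded $^*$-algebra and $I$ is a morphism of graded algebras
\cite[Sect.~3.2]{EKW}. We write $\mathcal{Z}^{(k)}$ for the part of
$\ker\bD\cap\ker\bD^*$ of ghost number $k$. It consists of the elements which
super commute with $\Theta$ and $\Theta^*$.

\section{From the BRST Algebra to Differential Operators}
\label{sec:transfer}

In this section $G$ and $g$ are arbitrary.

\subsection{A Taylor Expansion along the Constraint Surface}

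Let $U$ be the universal enveloping algebra of $\g_\CC$, and let $U_N$ be the
space of its elements of degree at most $N$. By \eqref{eq:qmm} there are
well-defined linear maps
\[
  \bK^{(N)}\colon U_N\to\F,\qquad
  \xi_1\cdots\xi_j\mapsto
  (\I\lambda)^{N-j}\,\bK(\xi_1)\star\dots\star\bK(\xi_j).
\]
Let $\F_N$ be the left ideal generated by $\bK^{(N)}(U_N)$. These ideals
decrease. Multiplication by $\lambda$, and by $\bK(\xi)$ from either side,
maps $\F_N$ into $\F_{N+1}$. We make $\Cinf(C)\otimes U$ a $U$-bimodule by
\[
  (\phi\otimes u)\xi=\phi\otimes u\xi,\qquad
  \xi(\phi\otimes u)=\phi\otimes\xi u+\rho(\xi)\phi\otimes u,
\]
and we define $q_N\colon\Cinf(C)\otimes U_N\to\F_N$ by
$q_N(\phi\otimes u)=\prol(\phi)\star\bK^{(N)}(u)$. For
$v\in\Cinf(C)\otimes U_N$ the equivariance of $\prol$ gives
\begin{equation}
  \label{eq:q}
  q_{N+1}(v)=\I\lambda q_N(v),\quad
  q_{N+1}(v\xi)=q_N(v)\star\bK(\xi),\quad
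  q_{N+1}(\xi v)=\bK(\xi)\star q_N(v).
\end{equation}

\begin{lemma}
  \label{lem:taylor}
  Let $f\in\F$.
  \begin{enumerate}
  \item There are $f^a\in\F$ with $f=\prol(\res f)+f^a\star\bK_a$.
  \item There is a unique sequence $\sigma_j(f)\in\Cinf(C)\otimes U_j$,
    $j\geq0$, such that $f-\sum_{j<N}q_j(\sigma_j(f))\in\F_N$ for all $N$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  As zero is a regular value, the $J_a$ generate the vanishing ideal of $C$
  in $\Cinf(M)$. Hence
  \begin{equation}
    \label{eq:hadamard}
    \F=\prol(\Cinf(C))+\textstyle\sum_a\F\star\bK_a+\lambda\F.
  \end{equation}
  Iterating in $\lambda$ gives $f=\prol(\phi)+f^a\star\bK_a$ with
  $\phi\in\Cinf(C)[[\lambda]]$, and $\phi=\res f$ by \eqref{eq:res}.
  Multiplying \eqref{eq:hadamard} on the right by $\bK^{(N)}(U_N)$ gives
  $\F_N=\im q_N+\F_{N+1}$. This proves the existence of the $\sigma_j(f)$.

  For uniqueness, suppose that $s_N=\sum_{j<N}q_j(v_j)\in\F_N$ for all $N$.
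  Expanding the $v_j$ in a Poincar\'e--Birkhoff--Witt basis, we can write
  \[
    s_N=\sum_{|\alpha|+r<N}(\I\lambda)^r\prol(\phi_{\alpha,r})\star
    \bK_1^{\star\alpha_1}\star\dots\star\bK_n^{\star\alpha_n}
  \]
  with $\phi_{\alpha,r}\in\Cinf(C)$ independent of $N$. Assume that they are
  not all zero. Choose a non-zero one with $r$ minimal and, for this $r$,
  with $\ell=|\alpha|$ minimal. Let $x\in C$ be a point where it does not
  vanish. The coefficient of $(\I\lambda)^r$ in $s_N$ is
  $\sum_{|\alpha|<N-r}\prol(\phi_{\alpha,r})J^\alpha$. For $N>r+\ell$ its
  $\ell$-jet at $x$ is non-zero, because the $\dd J_a$ are linearly
  independent at $x$.

  On the other hand, right multiplication by $\bK_a$ has the form
  $J_a+\sum_{t\geq1}\lambda^tD_{a,t}$ with differential operators $D_{a,t}$.
  Let $\mu$ bound their orders near $x$ for $t\leq r$. An element of $\F_N$
  is a sum of terms
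  $\lambda^sf\star\bK_{a_1}\star\dots\star\bK_{a_{N-s}}$. In each
  contribution to the coefficient of $\lambda^r$, at least $N-r$ of the
  factors $\bK_{a_i}$ act as multiplication by $J_{a_i}$, and at most $r$ act
  by some $D_{a,t}$. So this coefficient vanishes at $x$ to order at least
  $N-r-r\mu$. For large $N$ this is a contradiction.
\end{proof}

We identify $U$ with the left-invariant differential operators on $G$, and we
write $X_\xi$ and $X_a$ for the left-invariant vector fields of $\xi$ and
$e_a$. The formal transpose with respect to left Haar measure is denoted by
$P\mapsto P^\tp$. Thus
\begin{equation}
  \label{eq:Xt}
  X_\xi^\tp=-X_\xi+2\chi(\xi).
\end{equation}
For $x\in C$ and $\phi\in\Cinf(C)$ put $\phi^x(y)=\phi(y^{-1}x)$, $y\in G$.
Then $X_\xi\phi^x=(\rho(\xi)\phi)^x$. Hence $(\phi\otimes u)^x=\phi^xu$
defines a map of $U$-bimodules from $\Cinf(C)\otimes U$ to $\Diff(G)$. We set
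\[
  T_x(f)=\sum_{N\geq0}(\I\lambda)^N\sigma_N(f)^x\in\Diff(G)[[\lambda]].
\]

\begin{lemma}
  \label{lem:T}
  The map $T_x$ is $\CC[[\lambda]]$-linear, and
  \begin{gather}
    T_x(\bK(\xi)\star f)=\I\lambda X_\xi T_x(f),\qquad
    T_x(f\star\bK(\xi))=\I\lambda T_x(f)X_\xi,\label{eq:TK}\\
    T_x(\cc{\bK(\xi)}\star f)=-\I\lambda X_\xi^\tp T_x(f),\qquad
    T_x(f\star\cc{\bK(\xi)})=-\I\lambda T_x(f)X_\xi^\tp,\label{eq:TKbar}\\
    T_x(f)1=(\res f)^x,\qquad
    T_x(f)^\tp1=\Bigl(\cc{\res\cc{f}}\Bigr)^x.\label{eq:T1}
  \end{gather}
\end{lemma}
\begin{proof}
  Linearity, the formula $T_x(\prol\phi)=\phi^x$ and \eqref{eq:TK} follow
  from \eqref{eq:q} and the uniqueness in Lemma~\ref{lem:taylor}. Then
  \eqref{eq:TKbar} follows from \eqref{eq:Kbar} and \eqref{eq:Xt}. The first
  part of Lemma~\ref{lem:taylor} gives
  $T_x(f)=(\res f)^x+\I\lambda T_x(f^a)X_a$, and $X_a1=0$. Now apply that
  part to $\cc f$ and conjugate. This gives
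  $f=\prol(\psi)+\cc{\bK_a}\star h^a$ with $\psi=\cc{\res\cc f}$ and some
  $h^a\in\F$. Hence $T_x(f)^\tp=\psi^x-\I\lambda T_x(h^a)^\tp X_a$.
\end{proof}

\subsection{The BRST Charge and the de Rham Differential}

Equip $G$ with the left-invariant metric defined by $g$, and identify the
complex-valued forms $\Omega^\bullet(G)$ with
$\Lambda^\bullet\g^*\otimes\Cinf(G)$. Transposes of operators on forms refer
to the complex bilinear extension $(\,\cdot\,,\,\cdot\,)$ of the
$L^2$-product. The de Rham differential and the codifferential are
\begin{equation}
  \label{eq:d}
  \dd=\varepsilon^aX_a-\tfrac12f^c_{ab}\,\varepsilon^a\varepsilon^bi_c,
  \qquad
  \dd^*=\dd^\tp=i_aX_a^\tp-\tfrac12f^c_{ab}\,\varepsilon^ci_bi_a.
\end{equation}

\begin{definition}[Symmetry]
  A \emph{symmetry of degree $k$} is a differential operator
  $P\colon\Omega^\bullet(G)\to\Omega^{\bullet+k}(G)$ which super commutes
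  with $\dd$ and $\dd^*$. The space of these operators is denoted by $\Sy^k$.
\end{definition}

Symmetries are not required to be invariant. They commute with the Hodge
Laplacian $\Delta$, and transposition maps $\Sy^k$ to $\Sy^{-k}$. If $P$ is a
symmetry, then $P1$ is closed. In particular, $P1$ and $P^\tp1$ are constants
for $P\in\Sy^0$.

We extend $T_x$ to $\A[[\lambda]]$ by
$T_x(\alpha\otimes f)=\rho_\std(\alpha)\otimes T_x(f)$. For cochains
$c\in\Lambda^k\g^*\otimes\Cinf(C)$ we define $c^x\in\Omega^k(G)$
coefficientwise.

\begin{proposition}
  \label{prop:transfer}
  Let $a\in\mathcal{Z}^{(k)}$ with $k\geq0$, and let $x\in C$. Then
  $T_x(a)\in\Sy^k[[\lambda]]$ and $T_x(a)1=(\res a)^x$. If $k=0$, then also
  $T_x(a)^\tp1=\bigl(\cc{\res(a^*)}\bigr)^x$.
\end{proposition}
\begin{proof}
  From \eqref{eq:Theta} and \eqref{eq:inv} we get
  \[
    \Theta^*=-\I e_a\otimes\cc{\bK_a}
    -\tfrac{\I}{4}f^c_{ab}\,e^c\wedge e_b\wedge e_a.
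  \]
  Comparing with \eqref{eq:d} and using Lemma~\ref{lem:T}, we find for all
  $b\in\A[[\lambda]]$
  \begin{align*}
    T_x(\Theta\star_\std b)&=\I\lambda\,\dd\,T_x(b),&
    T_x(b\star_\std\Theta)&=\I\lambda\,T_x(b)\,\dd,\\
    T_x(\Theta^*\star_\std b)&=-2\I\lambda^2\,\dd^*\,T_x(b),&
    T_x(b\star_\std\Theta^*)&=-2\I\lambda^2\,T_x(b)\,\dd^*.
  \end{align*}
  So every coefficient of $T_x(a)$ is a symmetry of degree $k$. The terms of
  $a$ of positive antighost degree act by zero on functions, and the first
  formula follows from \eqref{eq:T1}. For $k=0$ the operator $T_x(a)$
  preserves degrees. It acts on functions by $T_x(f)$, where $f$ is the
  component of $a$ in $\F$. The corresponding component of $a^*$ is $\cc f$,
  so \eqref{eq:T1} gives the last formula.
\end{proof}

\subsection{A Criterion for the Comparison}

Cohomology classes can be detected on orbits. This is a version of van Est's
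theorem \cite{vE}, and we include the usual argument.

\begin{lemma}
  \label{lem:vanest}
  Let $k>0$. A cocycle $c\in\Lambda^k\g^*\otimes\Cinf(C)$ is a coboundary if
  and only if $c^x$ is exact for every $x\in C$. Moreover,
  $\mathrm{H}^k(\g,\Cinf(C))=0$ if and only if $\HdR^k(G)=0$.
\end{lemma}
\begin{proof}
  Let $\ell_y$ be the left translation by $y$. The map
  $c\mapsto(c^x)_{x\in C}$ intertwines the Chevalley--Eilenberg differential
  with $\dd$. It identifies the cochains with the smooth families of forms
  $(\beta_x)_{x\in C}$ satisfying $\beta_{yx}=\ell_{y^{-1}}^*\beta_x$. The
  inverse is evaluation at the unit. By properness there is a cut-off
  function $\tau\in\Cinf(C)$ with $\int_G\tau(yx)\,\dd y=1$ for a right Haar
  measure, the integrand having compact support locally uniformly in $x$. For
  an arbitrary smooth family $\beta$ put
  \[
    \Av(\beta)_x=\int_G\tau(yx)\,\ell_y^*\beta_{yx}\,\dd y.
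  \]
  Then $\Av$ commutes with $\dd$ and is a projection onto the cochains.

  The manifold $G$ is the product of a compact manifold and a Euclidean
  space. The radial homotopy and Hodge theory on the compact factor give a
  linear operator $Q$ with $\dd Q\omega=\omega$ for exact $\omega$, which
  preserves smooth dependence on parameters. If all $c^x$ are exact, then the
  average of the family $(Qc^x)_x$ is a primitive of $c$. The converse is
  clear. Finally, let $\omega$ be a closed non-exact $k$-form, regarded as a
  constant family. As $G$ is connected, each $\Av(\omega)_x$ is cohomologous
  to $\omega$. So $\Av(\omega)$ is a non-trivial cocycle.
\end{proof}

Consider the following conditions, which involve only the Riemannian manifold
$(G,g)$:
\begin{itemize}[leftmargin=3.5em]
\item[$(\mathrm{E}_0)$] $P1=P^\tp1$ for all $P\in\Sy^0$.
\item[$(\mathrm{E}_k)$] $P1$ is exact for all $P\in\Sy^k$, where $k>0$.
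\end{itemize}

\begin{proposition}
  \label{prop:criterion}
  For every proper Hermitian quantum $G$-space the following holds.
  \begin{enumerate}
  \item If $(\mathrm{E}_0)$ is satisfied, then
    $\res\colon\HT^{(0)}\to\Cinf(C)^G[[\lambda]]$ is bijective with inverse
    $\prol$, and it turns the involution into complex conjugation.
  \item If $(\mathrm{E}_k)$ is satisfied for some $k>0$, then
    $\HT^{(k)}=\HT^{(-k)}=0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The first part follows the pattern of \cite[Sect.~4.2]{EKW}. If $\phi$ is
  invariant, then $\prol\phi$ commutes with $\bJ$ and thus lies in
  $\mathcal{Z}^{(0)}$. So $\prol$ is a right inverse. For
  $a\in\mathcal{Z}^{(0)}$, Proposition~\ref{prop:transfer} and
  $(\mathrm{E}_0)$ give $\res(a^*)=\cc{\res a}$. If $\res a=0$, then $a$ and
  $a^*$ both lie in $\im\bD$ by Proposition~\ref{prop:BHW}. This means that
  $a\in\im\bD\cap\im\bD^*$.

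  Now let $a\in\mathcal{Z}^{(k)}$ with $k>0$. Then $a^*$ is closed and has
  negative ghost number. So $a^*\in\im\bD$, that is, $a\in\im\bD^*$. By
  Proposition~\ref{prop:transfer} and $(\mathrm{E}_k)$, every coefficient of
  $(\res a)^x$ is exact for every $x$. Lemma~\ref{lem:vanest} and
  Proposition~\ref{prop:BHW} give $a\in\im\bD$. Hence $\HT^{(k)}=0$, and the
  involution yields $\HT^{(-k)}=0$.
\end{proof}

\section{Symmetries of the de Rham Complex}
\label{sec:symm}

We now verify the conditions $(\mathrm{E}_k)$. Two notions describe the
groups and metrics for which heat kernel methods apply.

\begin{definition}[Admissible algebra, split inner product]
  \label{def:adm}
  \leavevmode
  \begin{enumerate}
  \item A real Lie algebra is \emph{admissible} if it is a direct sum
    $\lie{s}\oplus\lie{h}$ of ideals, where $\lie{s}$ is semisimple and
    $\lie{h}$ is unimodular with compact Levi factor. Either summand may be
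    zero.
  \item An inner product $g$ on $\g$ is \emph{split} if $G=L\ltimes R$, where
    $\lie{l}$ is reductive, $R$ is simply connected, solvable and unimodular,
    $\lie{l}\perp\lie{r}$, and $\Ad(L)$ preserves the restriction of $g$ to
    $\lie{r}$.
  \end{enumerate}
\end{definition}

If $g$ is split, then the non-compact simple ideals of $\lie{l}$ act
trivially on $\lie{r}$, and $\g$ is admissible. Conversely, every simply
connected group with admissible Lie algebra has split inner products: take
the Levi decomposition and average over the compact factor. If $\g$ is
reductive, then every inner product is split, with $R$ trivial.

\subsection{Averaging and Heat Kernels}

The first part of the next lemma is the classical finiteness of Killing
tensors. We use the argument with geodesics found in \cite{KM}.

\begin{lemma}
  \label{lem:average}
  Let $Y$ be a connected complete Riemannian manifold.
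  \begin{enumerate}
  \item The differential operators of order at most $m$, on functions or on
    forms, which commute with $\Delta$ form a finite-dimensional space.
  \item Let a connected semisimple Lie group $S$ act isometrically on $Y$.
    Let $\mathscr{W}$ be an $S$-stable space of differential operators
    commuting with $\Delta$. An $S$-invariant linear map on $\mathscr{W}$
    vanishes if it vanishes on the $S$-invariant operators.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction on $m$ it suffices to show that the principal symbols lie in a
  finite-dimensional space. Such a symbol $s$ is an endomorphism-valued
  homogeneous polynomial $s_y$ of degree $m$ on each $T_yY$. By the
  Weitzenb\"ock formula, the part of order $m+1$ of the commutator with
  $\Delta$ vanishes if and only if $s(\dot\gamma)$ is parallel along every
  geodesic $\gamma$.

  Choose small vectors $v_1,\dots,v_N$ at a point $o$ such that homogeneous
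  polynomials of degree $m$ are determined by their values on them. Put
  $y_j=\exp v_j$ and suppose that all $s_{y_j}$ vanish. For $y$ near $o$ the
  vectors $\exp_y^{-1}(y_j)$ still have this property, so $s$ vanishes on an
  open set. At any point of $Y$, the vectors whose geodesics meet this set
  form a non-empty open set. Thus $s=0$, and $s\mapsto(s_{y_j})_j$ is
  injective.

  Consequently, $\mathscr{W}$ is a union of finite-dimensional $S$-modules.
  These are completely reducible by Weyl's theorem, and an invariant linear
  map vanishes on each non-trivial irreducible summand.
\end{proof}

Suppose that the universal cover of $G$ is a product
$\widetilde G=S\times H$, with $S$ semisimple and $H$ unimodular. The factors
need not be orthogonal. A differential operator $P$ on forms which is
invariant under left translations by $S$ belongs to
$\End(\Lambda^\bullet\g^*)\otimes U(\lie{s}_\CC)\otimes\Diff(H)$. On
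$S$-invariant forms it induces an operator $P_H$ on
$\Lambda^\bullet\g^*\otimes\Cinf(H)$, obtained by taking the constant term in
$U(\lie{s}_\CC)$. The map $P\mapsto P_H$ is multiplicative. It commutes with
transposition because $S$ is unimodular. The operator $\Delta_H$ is the
square of the symmetric left-invariant first order operator
$\dd_H+\dd_H^\tp$. On functions it is the Laplacian of a left-invariant
metric on $H$.

\begin{lemma}
  \label{lem:heat}
  If a differential operator $Q$ on $H$ commutes with $\Delta_H$, then
  \[
    (e^{-t\Delta_H}\varphi,Q^\tp\psi)=(Q\varphi,e^{-t\Delta_H}\psi)
  \]
  for all $t>0$ and all compactly supported smooth $\varphi,\psi$.
\end{lemma}
\begin{proof}
  By \cite{Chernoff}, $\Delta_H$ is essentially self-adjoint and its wave
  equation has finite propagation speed. So $\cos(s\sqrt{\Delta_H})\varphi$
  is smooth with compact support. Applying $Q$ gives a compactly supported
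  solution of the wave equation with initial data $(Q\varphi,0)$, which must
  be $\cos(s\sqrt{\Delta_H})Q\varphi$. Pair this with $\psi$ and integrate
  against $(4\pi t)^{-1/2}e^{-s^2/4t}\,\dd s$.
\end{proof}

The following is the heat kernel analogue of Avez' ratio limit theorem for
random walks \cite{Avez}, compare \cite{Davies}.

\begin{lemma}
  \label{lem:ratio}
  Let $H$ be simply connected and unimodular with compact Levi factor. Let
  $p_t(y^{-1}z)$ be the heat kernel on functions of a left-invariant metric
  on $H$. Then $p_t/p_t(e)\to1$ locally uniformly as $t\to\infty$.
\end{lemma}
\begin{proof}
  The group $H$ is amenable and unimodular, so zero lies in the spectrum of
  the Laplacian \cite[Thm.~2.10]{Polymerakis}. Let $\nu$ be the spectral
  measure of the vector $p_1\in L^2(H)$. Then
  \[
    p_{2t+2}(e)=\|p_{t+1}\|^2=\int e^{-2ts}\,\dd\nu(s),\qquad
    \|\dd p_{t+1}\|^2=\int s\,e^{-2ts}\,\dd\nu(s).
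  \]
  If $\nu$ vanished near zero, then $\sup p_t=p_t(e)$ would decay
  exponentially. So would $(e^{-t\Delta}\varphi,\cc\varphi)$ for all
  compactly supported $\varphi$, at a common rate, and zero would not be in
  the spectrum. Hence zero is in the support of $\nu$, which implies
  $\|\dd p_t\|/\|p_t\|\to0$.

  The right translations $r_z$ preserve the measure. Integrating along a path
  gives $\|r_z^*p_t-p_t\|\leq\mathrm{dist}(e,z)\|\dd p_t\|$. Since
  $p_{2t}(z)=(r_z^*p_t,p_t)$, we conclude that
  \[
    \Bigl|\frac{p_{2t}(z)}{p_{2t}(e)}-1\Bigr|
    \leq\mathrm{dist}(e,z)\frac{\|\dd p_t\|}{\|p_t\|}.\qedhere
  \]
\end{proof}

\subsection{Symmetries of Degree Zero}

Let $\V$ be the space of differential operators $P$ on $\Cinf(\widetilde G)$
which commute with $\Delta$ and for which $P1$ and $P^\tp1$ are constant. The
functional $F(P)=P1-P^\tp1$ on $\V$ is invariant under isometries. A symmetry
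of degree zero, restricted to functions and lifted to $\widetilde G$, belongs
to $\V$. So $F=0$ implies $(\mathrm{E}_0)$.

\begin{proposition}
  \label{prop:admissible}
  We have $F=0$ if $\g$ is admissible, and also if $(\widetilde G,g)$ is a
  Riemannian symmetric space of non-compact type.
\end{proposition}
\begin{proof}
  In the first case $\widetilde G=S\times H$, with $H$ as in
  Lemma~\ref{lem:ratio}. By Lemma~\ref{lem:average} we may assume that
  $P\in\V$ is $S$-invariant. Apply Lemma~\ref{lem:heat} to $P_H$ on
  functions, divide by $p_t(e)$ and let $t\to\infty$. Lemma~\ref{lem:ratio}
  gives
  \[
    \int_H\varphi\cdot\int_HP_H^\tp\psi=\int_HP_H\varphi\cdot\int_H\psi.
  \]
  The two sides are $P1$ and $P^\tp1$ times $\int\varphi\int\psi$. Hence
  $F(P)=0$.

  In the second case write the symmetric space as $S/K$, with $S$ semisimple
  and $K$ compact. Again we may assume that $P$ is $S$-invariant. Then $P$ is
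  induced by some $u\in U(\lie{s}_\CC)^K$, see
  \cite[Ch.~II, \S4]{Helgason}. As $S$ is unimodular, $P^\tp$ is induced by
  the antipode of $u$, which has the same constant term as $u$.
\end{proof}

The equation $F=0$ is algebraic in nature. For generic inner products it can
therefore be carried from one real form to another.

\begin{proposition}
  \label{prop:generic}
  If $\g_\CC$ has an admissible real form $\g'$, then $F=0$ for all inner
  products on $\g$ outside a set of Lebesgue measure zero.
\end{proposition}
\begin{proof}
  Both $\g$ and $\g'$ are unimodular. Let $U^\circ\subset U^*$ be the algebra
  of matrix coefficients of finite-dimensional $\g_\CC$-modules. It is the
  algebra of representative functions on $\widetilde G$, and equally on the
  simply connected group $\widetilde G'$ of $\g'$. So $U^\circ\otimes U$ is
  an algebra of differential operators on both groups. Its product, its
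  action on $U^\circ$, and the transposition, which fixes $U^\circ$ and is
  $-1$ on $\g_\CC$, are defined in terms of $\g_\CC$ alone. By
  Lemma~\ref{lem:average} the left translates of any $P\in\V$ span a
  finite-dimensional space. Hence $\V\subset U^\circ\otimes U$.

  Fix a basis $\xi_a$ of $\g$, independent of $g$. Let $k\subset\RR$ be the
  countable field generated by its structure constants. The Laplacian on
  functions is $-g^{ab}\xi_a\xi_b\in U$. For almost all $g$ the numbers
  $g^{ab}$, $a\leq b$, are algebraically independent over $k$. Fix such a
  $g$. A non-zero complex polynomial vanishes only on a null set of the real
  form $S^2\g'$ of $S^2\g_\CC$. So there is an inner product $g'$ on $\g'$
  whose inverse has algebraically independent coefficients $g'^{ab}\in\CC$ in
  the same basis. Choose a field automorphism $\theta$ of $\CC$ which fixes
  $k$ and satisfies $\theta(g^{ab})=g'^{ab}$.

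  Let $\theta$ act semilinearly on $U$, fixing the $\xi_a$, and on $U^\circ$
  by $f\mapsto\theta\circ f\circ\theta^{-1}$. This preserves the structures
  listed above. For $P\in\V$, the operator $\theta(P)$ therefore belongs to
  the space $\V$ of $(\widetilde G',g')$, and $F(\theta(P))=\theta(F(P))$. By
  Proposition~\ref{prop:admissible} this number is zero.
\end{proof}

In the presence of a complex structure there is a local argument, which needs
no assumption on the structure of $\g$.

\begin{proposition}
  \label{prop:hermitian}
  If $g$ is Hermitian for an integrable left-invariant complex structure on
  $G$, then $(\mathrm{E}_0)$ holds.
\end{proposition}
\begin{proof}
  Let $P\in\Sy^0$, and put $c=P1$ and $c'=P^\tp1$. By
  Lemma~\ref{lem:average} the coefficients of $P$ are representative
  functions, so they are real analytic. Choose holomorphic coordinates
  $z_1,\dots,z_m$ centred at $e$, and complexify by treating $z_j$ and
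  $w_j=\cc{z_j}$ as independent variables. Then $P$, $P^\tp$ and the Hodge
  operator $*$ extend holomorphically to a polydisc in $\CC^{2m}$. Let $W$ be
  its subset where no coordinate vanishes, and let $\Gamma\subset W$ be a
  torus $|z_j|=|w_j|=\epsilon$. On $W$ consider the closed forms
  \[
    \alpha=\frac{\dd z_1}{z_1}\wedge\dots\wedge\frac{\dd z_m}{z_m},\qquad
    \beta=\frac{\dd w_1}{w_1}\wedge\dots\wedge\frac{\dd w_m}{w_m}.
  \]
  For a Hermitian metric, $*$ acts on the forms of type $(m,0)$ and $(0,m)$
  by non-zero constants. Hence $*\alpha$ and $*\beta$ are closed, and
  $\int_\Gamma\alpha\wedge*\beta=\int_\Gamma\beta\wedge*\alpha\neq0$.

  The operator $P$ is an endomorphism of the complex of sheaves of
  holomorphic forms on $W$. This complex resolves the constant sheaf, on
  which $P$ acts by $c$. So $P$ acts by $c$ on $\mathrm{H}^\bullet(W,\CC)$,
  and likewise $P^\tp$ acts by $c'$. It follows that
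  \[
    \int_\Gamma P\alpha\wedge*\beta=c\int_\Gamma\alpha\wedge*\beta,\qquad
    \int_\Gamma P^\tp\beta\wedge*\alpha=c'\int_\Gamma\beta\wedge*\alpha.
  \]
  By Green's formula, $P\alpha\wedge*\beta-P^\tp\beta\wedge*\alpha$ is the
  differential of a bidifferential expression in $\alpha$ and $\beta$. This
  identity has analytic coefficients, so it persists on a small enough
  polydisc. The two left sides are thus equal, and $c=c'$.
\end{proof}

\subsection{Symmetries of Positive Degree}

\begin{proposition}
  \label{prop:positive}
  If $g$ is split, then $(\mathrm{E}_k)$ holds for all $k>0$.
\end{proposition}
\begin{proof}
  The map $(l,r)\mapsto rl$ is an isometry onto $G$ from the Riemannian
  product of $L$ and $R$ with their left-invariant metrics. We may therefore
  assume that $G=L\times R$. Write $\lie{l}=\lie{s}\oplus\lie{z}$ with
  $\lie{s}$ semisimple and $\lie{z}\cong\RR^m$ the centre. Then
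  $\widetilde G=S\times H$ with $H=\lie{z}\times R$. The linear map
  $P\mapsto[P1]\in\HdR^k(G)$ on $\Sy^k$ is $S$-invariant. By
  Lemma~\ref{lem:average} it suffices to consider an $S$-invariant $P$. We
  lift it to $\widetilde G$.

  The operator $\Delta_H$ preserves
  $\Lambda^\bullet\lie{l}^*\otimes\Cinf(H)$. There it is the sum of the
  scalar Laplacian of $R$ and a constant coefficient operator on $\lie{z}$
  with Fourier symbol
  \[
    \Delta(\zeta)=\dd(\zeta)\dd(\zeta)^*+\dd(\zeta)^*\dd(\zeta),\qquad
    \dd(\zeta)=\dd_{\lie{l}}+\I\zeta\wedge\,\cdot\,,\qquad\zeta\in\lie{z}^*.
  \]
  Here $\dd_{\lie{l}}$ is the Chevalley--Eilenberg differential, $\zeta$ is
  extended by zero on $\lie{s}$, and adjoints are Hermitian. For
  $z\in\lie{z}$, Cartan's formula gives
  $\dd(\zeta)i_z+i_z\dd(\zeta)=\I\zeta(z)$. Consequently
  \[
    |\zeta(z)|\,|\alpha|^2
    \leq|z|\,|\alpha|\bigl(|\dd(\zeta)\alpha|+|\dd(\zeta)^*\alpha|\bigr)
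    \qquad\text{for all }\alpha\in\Lambda^\bullet\lie{l}^*_\CC.
  \]
  Thus $\Delta(\zeta)\geq\frac12|\zeta|^2$ for the dual norm on $\lie{z}^*$.
  By the spectral theorem,
  \[
    \|e^{-t\Delta(\zeta)}\|\leq e^{-t|\zeta|^2/2},\qquad
    \|\dd(\zeta)e^{-t\Delta(\zeta)}\|\leq t^{-1/2}e^{-t|\zeta|^2/4}.
  \]
  Let $\kappa_t$ be the inverse Fourier transform of $e^{-t\Delta(\zeta)}$.
  These bounds show that $t^{m/2}\kappa_t$ is uniformly bounded, while its
  first derivatives and $t^{m/2}\dd_{\lie{l}}\kappa_t$ are $O(t^{-1/2})$.
  Along a sequence $t\to\infty$, the function $t^{m/2}\kappa_t$ therefore
  converges locally uniformly to a constant
  $\kappa\in\End(\Lambda^\bullet\lie{l}^*_\CC)$ of degree zero with
  $\dd_{\lie{l}}\kappa=0$. On $\Lambda^0$ the symbol $\Delta(\zeta)$ is a
  positive definite quadratic form, so $\kappa$ acts there by a number
  $\kappa_0>0$.

  Let $\varphi$ be a function and $\psi$ a $\Lambda^k\lie{l}^*$-valued
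  function on $H$, both with compact support. On such sections the heat
  kernel of $\Delta_H$ is the product of $\kappa_t$ and the heat kernel $p_t$
  of $R$. Apply Lemma~\ref{lem:heat} to $P_H$, multiply by $t^{m/2}/p_t(e)$
  and pass to the limit, using Lemma~\ref{lem:ratio} for $R$. We obtain
  \begin{equation}
    \label{eq:limit}
    \kappa_0\,(P_H1,\psi)\int_H\varphi
    =(P_H\varphi,\omega)=(\varphi,P_H^\tp\omega),
    \qquad\text{where }\omega=\kappa\int_H\psi.
  \end{equation}
  Here $\omega$ is a closed left-invariant $k$-form on $\widetilde G$.
  Locally $\omega=\dd\eta$ with $\eta$ of degree $k-1$. Since $P^\tp$ lowers
  degrees by $k$, we have $P^\tp\eta=0$ and hence
  $P^\tp\omega=\pm\dd P^\tp\eta=0$. So \eqref{eq:limit} shows that the
  $\Lambda^k\lie{l}^*$-component of $P1$ vanishes. The closed form $P1$ on
  $G$ thus restricts to zero on $L\times\{e\}$. As $R$ is contractible, $P1$
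  is exact.
\end{proof}

\section{Comparison of the BRST Quotient and the BRST Cohomology}
\label{sec:main}

We can now state and prove the main result.

\begin{theorem}
  \label{thm:main}
  Let $(M,\star,G,\bJ,C)$ be a proper Hermitian quantum $G$-space, and let
  $g$ be an inner product on $\g$.
  \begin{enumerate}
  \item Assume one of the following.
    \begin{enumerate}
    \item The Lie algebra $\g$ is admissible, and $g$ is arbitrary.
    \item The complexification $\g_\CC$ has an admissible real form, and $g$
      lies outside a Lebesgue null set depending only on $\g$.
    \item The inner product $g$ is Hermitian for an integrable left-invariant
      complex structure on $G$.
    \item The universal cover $(\widetilde G,g)$ is a symmetric space of
      non-compact type.
    \end{enumerate}
    Then $I$ is an isomorphism in ghost number zero. More precisely,
    \[
      \res\colon\HT^{(0)}\longrightarrow\Cinf(C)^G[[\lambda]]\cong\A_\red
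    \]
    is an isomorphism with inverse $\prol$, and it turns the involution into
    complex conjugation.
  \item If $g$ is split, then $\HT^{(k)}=0$ for all $k\neq0$. In particular,
    this holds for every $g$ if $\g$ is reductive.
  \item For arbitrary $G$ and $g$, and $k\neq0$, we have $\HT^{(k)}=0$
    whenever $\HdR^{|k|}(G)=0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  In the four cases of the first part, $(\mathrm{E}_0)$ holds by
  Propositions~\ref{prop:admissible}, \ref{prop:generic},
  \ref{prop:hermitian} and~\ref{prop:admissible}, respectively. In the second
  part, all $(\mathrm{E}_k)$ with $k>0$ hold by
  Proposition~\ref{prop:positive}. In the third part, $(\mathrm{E}_{|k|})$
  holds because $P1$ is closed. Now apply Propositions~\ref{prop:criterion}
  and~\ref{prop:BHW}.
\end{proof}

\begin{corollary}
  Suppose that $g$ is split, or that $G$ is contractible and one of the
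  assumptions in Theorem~\ref{thm:main},~i.) holds. Then $I$ is injective and
  identifies the whole BRST quotient with $\A_\red$. For $k>0$, the map $I$
  is surjective in ghost number $k$ if and only if $\HdR^k(G)=0$. It is an
  isomorphism in all ghost numbers if and only if $G$ is contractible.
\end{corollary}
\begin{proof}
  The first assertion follows from Theorem~\ref{thm:main}, and the second
  from Proposition~\ref{prop:BHW} and Lemma~\ref{lem:vanest}. Finally, $G$
  retracts onto a maximal compact subgroup. This subgroup is connected, and
  it has cohomology in positive degree unless it is trivial.
\end{proof}

If the action on $C$ is also free, then $\A_\red$ is the algebra
$(\Cinf(C/G)[[\lambda]],\star_\red)$ of \cite{BHW}. In the situation of the
corollary, the entire BRST quotient is then isomorphic to it as a
$^*$-algebra.

\begin{remark}[Examples]
  For every inner product, $I$ is an isomorphism in all ghost numbers if $G$
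  is simply connected, solvable and unimodular, for instance a Heisenberg
  group. The same holds for the non-unimodular $ax+b$ group, since every
  inner product on a two-dimensional Lie algebra is Hermitian for some
  complex structure. For $\mathrm{SL}_n(\RR)$, the connected Lorentz group
  and all compact connected groups the quotient is $\A_\red$, again for every
  inner product. The Euclidean and Galilei groups are admissible and have
  split inner products. The Poincar\'e algebra has the same complexification
  as the Euclidean one, so it falls under case \textit{b.)}. Case
  \textit{c.)} includes every complex Lie group. Case \textit{d.)} includes
  the Iwasawa group $AN$ of every non-compact semisimple Lie group, with its
  symmetric metric.
\end{remark}

\begin{remark}[Reality of the quantum momentum map]
  \label{rem:real}
  The condition $\cc{\bJ}=\bJ$ is not listed explicitly in \cite{EKW}, but it
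  is needed even for $G=\mathrm{U}(1)$. Replace a real $\bJ$ by the quantum
  momentum map $a=\bJ+\I\lambda$. Then $\Theta=e^1\otimes a$ and
  $\Theta^*=-\I e_1\otimes(a-2\I\lambda)$. So $a\in\mathcal{Z}^{(0)}$ and
  $a=\frac12\bD e_1$. But $a^*=a-2\I\lambda$ is not in $\im\bD$, since
  $\res(a^*)=-2\I\lambda$. Hence $I$ is not injective in ghost number zero.
  The condition can always be arranged. For any quantum momentum map of a
  Hermitian star product, $\bJ-\cc{\bJ}$ is central and vanishes on
  $[\g,\g]$ by \eqref{eq:qmm}. Thus the real part of $\bJ$ is again a quantum
  momentum map.
\end{remark}

\begin{remark}[What remains open]
  \label{rem:open}
  One would like to have \eqref{eq:introzero} and \eqref{eq:intronull} for
  all connected Lie groups and all inner products. By
  Proposition~\ref{prop:criterion} this would follow from $(\mathrm{E}_k)$,
  $k\geq0$, for all left-invariant metrics. In this generality we have
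  neither a proof nor a counterexample. For instance, our methods do not
  decide $(\mathrm{E}_0)$ for a general inner product on
  $\mathrm{SL}_2(\RR)\ltimes\RR^2$ or on a general non-unimodular solvable
  group. For admissible non-reductive groups they also leave $(\mathrm{E}_k)$
  open when $k>0$, $\HdR^k(G)\neq0$ and the inner product is not split.
\end{remark}

\end{document}
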